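\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{Isometries of unitarily invariant sets of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geh\'er and \v Semrl determined the surjective isometries of Grassmann spaces, that is, of
unitary orbits of projections. We treat the same problem for arbitrary unitarily invariant sets of
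bounded self-adjoint operators on complex Hilbert spaces of dimension at least three. A surjective
isometry between two such sets acts on each unitary orbit as $X\mapsto\pm UXU^*+C$, with $U$ unitary
or antiunitary. This affine map is locally independent of the orbit near every operator with at
least three spectral points, and the last restriction cannot be removed. The sets need not be
convex, bounded, closed or smooth, and the spectra are arbitrary. In particular, Wigner's theorem
holds on the unitary orbit of every observable, and the orbit, viewed as a metric space, determines
the observable up to unitary equivalence, sign and an additive constant. The main step of the proof
is an infinitesimal rigidity theorem for unitary orbits.
\end{abstract}

%-------------------------------------------------------------------------------------------------------

\section{Introduction and statement of the main results}

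By the Mazur--Ulam theorem, the metric of a real normed space determines its affine structure, and
Mankiewicz \cite{Man} showed that the metric of a connected open subset or of a convex body already
does so. For the space $S(H)$ of bounded self-adjoint operators on a complex Hilbert space $H$,
with the operator norm, the linear isometries are known from the work of Kadison \cite{Kad}. It
follows that the surjective isometries from $S(H)$ to $S(K)$ are exactly the maps
\begin{equation}\label{standard}
X\mapsto \varepsilon\, UXU^*+C,
\end{equation}
where $\varepsilon\in\{1,-1\}$, $U\colon H\to K$ is unitary or antiunitary, and $C\in S(K)$. We call
such maps \emph{standard}.

The same conclusion holds for some very thin subsets of $S(H)$. For the set of rank-one projections
this is Wigner's theorem. Botelho, Jamison and Moln\'ar \cite{BJM} proved it for the Grassmann space
$P_n(H)$ of rank $n$ projections when $\dim H\ge 4n$, and Geh\'er and \v Semrl settled all
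dimensions in \cite{GS} and projections of infinite rank in \cite{GS2}. Mori \cite{Mori} extended
these results to von Neumann algebras. More recently, Ren, Qian and Wu \cite{RQW} treated the Calkin
algebra, and Plevnik and Rani \cite{PR} described the non-surjective isometries of $P_n(H)$ for all
Schatten norms, the operator norm included. A parallel line of work concerns the traceless matrices
\cite{Nagy1}, the density operators \cite{Nagy2}, the positive operators of norm one
\cite{Nagy2,Per}, and the unit sphere of $S(H)$ \cite{MoriT}. The last of these is a case of
Tingley's problem, for which a general solution has been announced in \cite{OAI}.

These theorems have different proofs, each relying on a special feature of the set, such as the two
projections theorem or the facial structure of a convex set. What the subsets of $S(H)$ just listed
have in common is that they are \emph{unitarily invariant}: together with an operator $A$ they
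contain its unitary orbit
\[
\cO(A)=\{UAU^* : U \text{ unitary}\}.
\]
It is natural to ask whether this property alone is responsible for the common answer. As far as we
know, the question has been open even for a single orbit, unless it is a scaled and translated
Grassmann space.

The purpose of this paper is to answer it. We call $A\in S(H)$ \emph{quadratic} if its spectrum has
at most two points, that is, if $A=aP+bI$ for a projection $P$ and real numbers $a,b$.

\begin{theorem}\label{main}
Let $H$ and $K$ be complex Hilbert spaces of dimension at least three, let $\cS\subset S(H)$ and
$\cT\subset S(K)$ be unitarily invariant sets, and let $\phi\colon\cS\to\cT$ be a surjective
isometry.
\begin{itemize}
\item[(a)] For every non-scalar $A\in\cS$ there is a unique standard map $\phi_A$ which agrees with
$\phi$ on $\cO(A)$.
\item[(b)] If $A$ is not quadratic, then $\phi=\phi_A$ on a unitarily invariant neighbourhood of $A$
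in $\cS$.
\item[(c)] If $\cS$ is bounded, then the translation part $C$ of every $\phi_A$ is a scalar
operator.
\end{itemize}
Consequently, if the non-quadratic elements of $\cS$ form a connected dense subset of $\cS$, then
$\phi$ is the restriction of a standard map.
\end{theorem}

For single orbits we obtain the following version of Wigner's theorem. When $A$ has finite spectrum,
it describes the isometries of a flag manifold of any type and dimension.

\begin{theorem}\label{orbits}
Let $H$ and $K$ be complex Hilbert spaces, and let $A\in S(H)$ and $B\in S(K)$ be non-scalar. Every
surjective isometry $\phi\colon\cO(A)\to\cO(B)$ is of the form
\[
\phi(X)=\varepsilon\,UXU^*+cI\qquad(X\in\cO(A)),
\]
where $\varepsilon\in\{1,-1\}$, $c\in\R$, and $U\colon H\to K$ is unitary or antiunitary. In
particular, $\cO(A)$ and $\cO(B)$ are isometric if and only if $B$ is unitarily equivalent to
$\pm A+cI$ for some $c\in\R$.
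\end{theorem}

If $A$ and $B$ are both quadratic, then Theorem \ref{orbits} is the result of \cite{GS,GS2,Mori},
and we quote that case. The exceptional isometry $P\mapsto I-P$ of \cite{GS} is an instance of
$\varepsilon=-1$. On a general orbit this sign occurs exactly when $A$ is unitarily equivalent to
$cI-A$ for some $c$.

The restrictions in Theorem \ref{main} are necessary. On the set of all finite rank projections one
may conjugate each rank by a different unitary, so the maps $\phi_A$ can depend on $A$. Part (b)
fails at quadratic operators even for connected sets. Indeed, for $P,Q\in P_n(H)$ we have
$\|P-Q+tI\|=\|P-Q\|+|t|$, so
\[
P+tI\mapsto P-tI\qquad(P\in P_n(H),\ |t|\le1)
\]
is a surjective isometry which is not standard on any invariant open set. Translations of $\cS=S(H)$
show that (c) needs boundedness. If $\dim H<\infty$ and $\cS=\cT$ is bounded, then surjectivity need
not be assumed, since an isometry of the compact space $\overline{\cS}$ into itself is onto.

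The last assertion of Theorem \ref{main} applies to every convex invariant set with a non-quadratic
element, and to the set of norm-one elements of every such convex cone. For density, note that $I$,
$X$, $X^2$ are linearly dependent at only finitely many points $X$ of a line through a non-quadratic
operator. For connectedness, conjugate one of two given non-quadratic operators so that they share
three approximate eigenvectors, with the three spectral values in the same order; the segment
between them then contains no quadratic operator. Thus, in dimension at least three, the operator
norm results on traceless matrices, density operators and spheres mentioned above are special cases
of one theorem.

We now describe the method. Instead of looking for a relation preserved by $\phi$, we study the
one-parameter groups of isometries of $\cS$ which are Lipschitz in time. Their velocity fields
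satisfy a linear condition, and we show that near a non-quadratic orbit the only solutions are the
fields $X\mapsto i[L,X]+C$. Hence $\phi$ conjugates one group of affine maps to another. This gives
an isomorphism of projective unitary groups, from which we read off $U$ by Uhlhorn's theorem
\cite{Uhl}. The strategy is a non-linear counterpart of Lumer's method of hermitian operators
\cite{Lum}. The use of distance functions as coordinates is familiar from proofs of the
Myers--Steenrod theorem (see \cite{AK}), and the linear condition is the flex condition of rigidity
theory, which was studied for finite frameworks in matrix spaces in \cite{KL}. Real Hilbert spaces
are not considered here.

Section 2 contains the results on velocity fields and two statements about quadratic operators.
Theorems \ref{main} and \ref{orbits} are proved in Section 3.

%-------------------------------------------------------------------------------------------------------

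\section{Preliminary results}

In this section all Hilbert spaces have dimension at least three, except for the target space in
Lemma \ref{triple} and Corollary \ref{notquad}, which is arbitrary. Inner products are linear in the
first variable, $xy^*$ is the operator $z\mapsto\langle z,y\rangle x$, and a \emph{plane} is a
two-dimensional subspace. For a unit vector $x$ and $T\in S(H)$ we put
\[
P_x=xx^*,\qquad \omega_x(T)=\langle Tx,x\rangle,\qquad v_T(x)=Tx-\omega_x(T)x .
\]
The convex hull of the spectrum of $T$ is written as $[m(T)-r(T),\,m(T)+r(T)]$. The functions $m$
and $r$ are $1$-Lipschitz, and $T$ is quadratic if and only if $(T-m(T)I)^2=r(T)^2I$.

Let $\Gamma(H)$ be the group of the maps $\Ad U\colon X\mapsto UXU^*$ with $U$ unitary, and let
$\rho_x=\Ad(I-2P_x)$. A \emph{motion} of $S(H)$ is a map $X\mapsto UXU^*+C$ with $U$ unitary. An
\emph{affine field} is a map $X\mapsto i[L,X]+C$ with $L,C\in S(H)$. The solutions of the
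differential equation defined by an affine field form a one-parameter group of motions.

We say that $A$ is \emph{adapted} if it is not quadratic, $H$ has an orthonormal basis of
eigenvectors of $A$, and both endpoints $m(A)\pm r(A)$ are eigenvalues. The closure of the orbit of
any non-quadratic operator contains an adapted operator, and the two orbits have the same closure.
On a separable space this follows from the Weyl--von Neumann theorem \cite[Section II.4]{Dav}. In
general one decomposes $H$ into separable reducing subspaces, one of which carries the whole
spectrum.

\begin{lemma}\label{unique}
Let $A\in S(H)$ be non-scalar and $C_0\in S(H)$. Two standard maps, or two affine fields, which
agree on $\cO(A)+C_0$ are equal.
\end{lemma}

\begin{proof}
By continuity we may assume that $A$ is adapted or quadratic. Interchanging two eigenvectors, we see
that the differences of elements of $\cO(A)$ include a non-zero multiple of $P_x-P_y$ for all
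orthonormal $x,y$. If $[L,\cdot\,]$ annihilates these operators, then $L$ is scalar. If
$\varepsilon U(\cdot)U^*$ fixes them, then it fixes $P_x+P_y-2P_z$ for orthonormal $x,y,z$, whence
$\varepsilon=1$. Then $UP_xU^*=P_x$ for every $x$, and so $UXU^*=X$ for every $X$. In both cases the
constant terms must agree as well.
\end{proof}

\begin{lemma}\label{normal}
A non-trivial normal subgroup $N$ of $\Gamma(H)$ is not abelian, and its only fixed points in $S(H)$
are the scalar operators.
\end{lemma}

\begin{proof}
Take $\Ad U\in N$ and a unit vector $x$ which is not an eigenvector of $U$. The commutator
$\rho_{Ux}\rho_x$ lies in $N$. Hence $\rho_y\rho_z\in N$ whenever the lines through $y$ and $z$ make
the same non-zero angle as those through $Ux$ and $x$. Since $\dim H\ge3$, any two lines are joined
by a finite chain of lines in which neighbours make this angle. So $N$ contains all products
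$\rho_y\rho_z$. These do not all commute. An operator fixed by those with $y\perp z$ leaves every
plane invariant, and is therefore scalar.
\end{proof}

Next we use the distances to the points of an orbit as coordinates on the surrounding space. We say
that $D\in S(H)$ is \emph{peaked at} a unit vector $x$ if $Dx=\|D\|x$ and the restriction of $D$ to
$x^\perp$ has norm smaller than $\|D\|$. In this case we write $\omega[D]=\omega_x$. By the
perturbation theory of a simple isolated eigenvalue \cite{Kato}, the peaked operators form an open
set, on which $\|D\|$ and $\omega[D]$ depend analytically on $D$, and $\omega[D]$ is the derivative
of the norm at $D$.

\begin{lemma}\label{coord}
Let $A$ be adapted. There are a set $\cY\subset\cO(A)$ and constants $c,\delta>0$ with
$2c^2\delta<1$ such that the following holds whenever $\|X-A\|<\delta$, $\|X'-A\|<\delta$ and
$E\in S(H)$.
\begin{itemize}
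\item[(i)] For $Y\in\cY$ the operator $X-Y$ is peaked. If $\|E\|\le2\delta$ and
$\|X-Y+E\|=\|X-Y\|$, then $|\omega[X-Y](E)|\le c\|E\|^2$.
\item[(ii)] $\|\omega[X-Y]-\omega[X'-Y]\|\le c\|X-X'\|$ for $Y\in\cY$.
\item[(iii)] $\|E\|\le c\,\sup_{Y\in\cY}|\omega[X-Y](E)|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $m(A)=0$ and $r(A)=1$. Let $e_1,e_2,e_3$ be unit eigenvectors of $A$ with
eigenvalues $1,\lambda,-1$, where $|\lambda|<1$. Let $Y_1\in\cO(A)$ have the eigenvalues
$-1,1,\lambda$ on these vectors and agree with $A$ on their orthogonal complement. The non-zero
eigenvalues of $A-Y_1$ are $2$, $\lambda-1$ and $-1-\lambda$, so $A-Y_1$ is peaked at $e_1$.
Conjugating $Y_1$ by a small non-trivial rotation of the plane $\Pi=\linspan\{e_1,e_2\}$, we get
$Y_0\in\cO(A)$ such that $A-Y_0$ is peaked at some $x_0\in\Pi$ close to $e_1$. Then
\[
v_0:=v_A(x_0)=v_{Y_0}(x_0),
\]
and $v_0\ne0$ because $A$ and $Y_0$ have no common eigenvector in $\Pi$. Let $\cY$ be a small
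neighbourhood of $Y_0$ in $\cO(A)$. Then (i) and (ii) hold for some $c$ and all small $\delta$, by
analyticity near $A-Y_0$.

We claim that for every unit vector $x$ close to $x_0$ there is $Y\in\cY$ such that $A-Y$ is peaked
at $x$. For unit vectors $z\in\Pi$ we have $\|v_{Y_0}(z)\|^2=1-\omega_z(Y_0)^2$, and
$-1<\omega_{x_0}(Y_0)<0$. So this function of $z$ has no local extremum at $x_0$, and we can find
$z\in\Pi$ close to $x_0$ with $\|v_{Y_0}(z)\|=\|v_A(x)\|$. The orthogonal pairs $(z,v_{Y_0}(z))$ and
$(x,v_A(x))$ have the same lengths and are both close to $(x_0,v_0)$. Hence a unitary $W$ close to
$I$ maps the first pair to the second. For $Y=WY_0W^*$ we get $v_Y(x)=v_A(x)$. Thus $x$ is an
eigenvector of $A-Y$ with eigenvalue close to $\|A-Y_0\|$, which proves the claim.

The values of the form $q(y)=\langle Ey,y\rangle$ near $x_0$ control $\|E\|$, because
$2q(h)=q(x_0+h)+q(x_0-h)-2q(x_0)$. This gives (iii) for $X=A$. By (ii), the estimate persists for
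$\|X-A\|<\delta$ after we enlarge $c$ and then decrease $\delta$.
\end{proof}

Given an adapted $A$, we call the sets $\cO(A)+C$, $C\in S(H)$, its \emph{cells}. Applying a motion,
we see that Lemma \ref{coord} holds around every point of every cell, with the same $c$ and
$\delta$, and with $\cY$ replaced by a subset of that cell.

\begin{corollary}\label{determine}
Let $A$ be adapted, let $\cS\subset S(H)$ contain a cell $\cQ$ of $A$, and let
$\psi\colon\cS\to S(K)$ be an isometry. If $\psi$ agrees with a standard map on $\cQ$, then it
agrees with this map at all points of $\cS$ whose distance to $\cQ$ is less than $\delta$.
\end{corollary}

\begin{proof}
We may assume that $K=H$, that $\psi$ is the identity on $\cQ=\cO(A)$, and that the given point $X$
satisfies $\|X-A\|<\delta$. Then $E=\psi(X)-X$ has norm less than $2\delta$, and
$\|X-Y+E\|=\|X-Y\|$ for $Y\in\cY$. By (i) and (iii), $\|E\|\le c^2\|E\|^2$, so $E=0$.
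\end{proof}

A map $V$ from a subset of $S(H)$ to $S(H)$ will be called a \emph{flex} if
\begin{equation}\label{flex}
\omega_x(V(X))=\omega_x(V(Y))\quad\text{whenever}\quad \|x\|=1,\ \ (X-Y)x=\pm\|X-Y\|x .
\end{equation}
Flexes form a real linear space which contains the affine fields. Our key result is that there are
no other bounded continuous flexes of an adapted orbit. We first examine a flex on a single plane.
For a plane $\Pi$, let $T_\Pi$ be the compression of $T$ to $\Pi$, and let $\cO_\Pi$ be the set of
those $X\in\cO(A)$ which leave $\Pi$ invariant and have two distinct eigenvalues on it.

\begin{lemma}\label{plane}
Let $A$ be adapted and let $V$ be a flex of $\cO(A)$. For every plane $\Pi$ there are
$L^\Pi,C^\Pi\in S(\Pi)$ such that
\[
V(X)_\Pi=i[L^\Pi,X_\Pi]+C^\Pi\qquad(X\in\cO_\Pi).
\]
\end{lemma}

\begin{proof}
Again let $m(A)=0$ and $r(A)=1$. We write the elements of $S(\Pi)$ as $tI+a\cdot\sigma$, where
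$t\in\R$, $a\in\R^3$, and $\sigma$ is the triple of Pauli matrices. The norm of this element is
$|t|+|a|$. By the \emph{sphere} of $X\in\cO_\Pi$ we mean the set of conjugates of $X$ by unitaries
which are the identity on $\Pi^\perp$.

Fix an element of $\cO_\Pi$ with eigenvalues $\pm1$ on $\Pi$. Its sphere consists of operators $X_a$
with $(X_a)_\Pi=a\cdot\sigma$, $|a|=1$. Both eigenvectors of $(a-b)\cdot\sigma$ may be used in
(\ref{flex}) for the pair $X_a,X_b$. It follows that $V(X_a)_\Pi=tI+F(a)\cdot\sigma$, where $t$ does
not depend on $a$ and
\[
(F(a)-F(b))\cdot(a-b)=0 .
\]
Choose four affinely independent unit vectors $a_j$. The affine map which agrees with $F$ at these
points has a skew-symmetric linear part. After subtracting it we have $F(a)\cdot(a-a_j)=0$ for all
$j$, so $F(a)=0$. Skew-symmetric maps of $\R^3$ correspond to the maps $i[L,\cdot\,]$ on $S(\Pi)$.
Hence there are $L^\Pi$ and $C^\Pi$ such that
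\[
W(X):=V(X)_\Pi-i[L^\Pi,X_\Pi]-C^\Pi
\]
vanishes on this sphere.

We propagate this as follows. Let $X,Y\in\cO_\Pi$ have the eigenvalues $\lambda>\mu$ and
$\lambda'>\mu'$ on $\Pi$, respectively. Suppose that $W$ vanishes on the sphere of $Y$ and that
\begin{equation}\label{dominate}
\|(X-Y)|_{\Pi^\perp}\|<\max\{\lambda-\mu',\lambda'-\mu\}.
\end{equation}
We claim that $W$ vanishes on the sphere of $X$. Write $X_\Pi=tI+a\cdot\sigma$, and let $Y'$ run
through the sphere of $Y$, with $Y'_\Pi=t'I+b\cdot\sigma$. When $b$ is opposite to $a$, the norm
$|t-t'|+|a-b|$ of $(X-Y')_\Pi$ equals the right side of (\ref{dominate}). So for all nearby $b$ the
norm of $X-Y'$ is attained at an eigenvector $x\in\Pi$ of $(a-b)\cdot\sigma$, the top one if
$t\ge t'$ and the bottom one otherwise. By (\ref{flex}), $\omega_x(W(X))=\omega_x(W(Y'))=0$. The
directions of the vectors $a-b$ fill an open subset of the unit sphere of $\R^3$, and therefore
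$W(X)=0$. The same applies to every point of the sphere of $X$.

The elements of $\cO_\Pi$ with eigenvalues $\pm1$ on $\Pi$ have unitarily equivalent restrictions to
$\Pi^\perp$. Since the unitary group of $\Pi^\perp$ is connected, the claim shows that $W$ vanishes
on all of them. Suppose next that $X$ has the eigenvalues $\lambda,-1$ on $\Pi$, with $\lambda<1$.
Interchange the eigenvector for $\lambda$ in $\Pi$ with an eigenvector for $1$, which lies in
$\Pi^\perp$. For the resulting $Y$, condition (\ref{dominate}) reads $1-\lambda<2$, so $W(X)=0$.
Finally, if $X$ has the eigenvalues $\lambda>\mu>-1$ on $\Pi$, interchange the eigenvector for $\mu$
with an eigenvector for $-1$. Now (\ref{dominate}) reads $\mu+1<\lambda+1$, and again $W(X)=0$.
\end{proof}

\begin{proposition}\label{rigid}
If $A$ is adapted, then every bounded continuous flex $V$ of $\cO(A)$ is the restriction of an affine
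field.
\end{proposition}

\begin{proof}
Let $m(A)=0$ and $r(A)=1$. We subtract affine fields from $V$ until nothing is left.

\emph{Step 1: the constant term.} Let a unit vector $x$ lie in two planes $\Pi$ and $\Pi'$. Choose
$X\in\cO_\Pi$ and $Y\in\cO_{\Pi'}$ with $Xx=x$ and $Yx=-x$. Since $\|X-Y\|=2$, Lemma \ref{plane} and
(\ref{flex}) give
\[
\omega_x(C^\Pi)=\omega_x(V(X))=\omega_x(V(Y))=\omega_x(C^{\Pi'}).
\]
So $x\mapsto\langle C^\Pi x,x\rangle$ is a well-defined function on $H$. It is bounded on the unit
sphere and is a hermitian quadratic form on each plane. By the Jordan--von Neumann argument it is
the quadratic form of some $C\in S(H)$. Subtracting $C$, we may assume that $C^\Pi=0$ for all $\Pi$.
Then
\begin{equation}\label{diag}
\omega_x(V(X))=0\quad\text{for every unit eigenvector $x$ of $X$.}
\end{equation}

For orthogonal vectors $x,y$ put $\kappa(x,y)=\langle L^\Pi x,y\rangle$, where $\Pi$ is a plane
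containing them. We have $\kappa(y,x)=\overline{\kappa(x,y)}$ and $\kappa(tx,y)=t\kappa(x,y)$. If
$Xx=\lambda x$, $Xy=\mu y$ and $x\perp y$, then
\begin{equation}\label{offdiag}
\langle V(X)x,y\rangle=i(\lambda-\mu)\kappa(x,y).
\end{equation}
This follows from Lemma \ref{plane} if $\lambda\neq\mu$, and from (\ref{diag}) if $\lambda=\mu$. In
particular, $\kappa$ is bounded on orthonormal pairs.

\emph{Step 2: $\kappa(x,\cdot)$ is conjugate-linear on $x^\perp$.} Fix a unit vector $x$, a plane
$\Pi\perp x$, and an eigenvalue $\lambda\in(-1,1)$ of $A$. Choose $X\in\cO(A)$ such that $Xx=x$ and
$\Pi$ is invariant, with eigenvalues $\lambda$ and $-1$. It suffices to prove that
\begin{equation}\label{additive}
i\kappa(x,w)=\langle V(X)x,(I-X_\Pi)^{-1}w\rangle\qquad(w\in\Pi).
\end{equation}
Given $w\ne0$, let $Y\in\cO(A)$ agree with $X$ on $(\Pi+\mathbb{C}x)^\perp$, satisfy $Yx=-x$, and have
the eigenvalues $1$ and $\lambda$ on $\Pi$, with $Yw=\mu w$ for some $\mu\in\{1,\lambda\}$. We choose
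$\mu$ so that the eigenvector of $Y_\Pi$ for $1$ is not the eigenvector of $X_\Pi$ for $-1$. Then
$X-Y$ is peaked at $x$, with norm $2$.

Put $p=(I-X_\Pi)^{-1}w$ and $q=(1+\mu)^{-1}w$, so that $(I-X)p=w=(I+Y)q$. Let
\[
B=(p+q)x^*-x(p+q)^*,\qquad Y_s=e^{sB}Ye^{-sB},\qquad y_s=e^{sB}x .
\]
For small real $s$, the operator $X-Y_s$ is peaked at a unit vector $x_s=x+s\dot x+O(s^2)$ with
$\dot x\perp x$. Differentiating the eigenvalue equation, we get
\[
(2I-X+Y)\dot x=(I+Y)(p+q)=(2I-X+Y)p .
\]
Thus $\dot x=p$, and so $x_s=y_s-sq+O(s^2)$. Note that $y_s$ is an eigenvector of $Y_s$. We expand
both sides of $\omega_{x_s}(V(X))=\omega_{x_s}(V(Y_s))$ with the help of (\ref{diag}), divide by
$2s$, and let $s\to0$. By the continuity of $V$ and by (\ref{offdiag}),
\[
\re\langle V(X)x,p\rangle=-\re\langle V(Y)x,q\rangle=\re\, i\kappa(x,w).
\]
Applying this to $iw$ as well, we obtain (\ref{additive}).

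\emph{Step 3: $\kappa$ comes from an operator.} Fix a unit vector $u$. By Step 2 there is $k\perp u$
with $\kappa(u,y)=\langle k,y\rangle$ for $y\perp u$. Subtracting the field $i[ku^*+uk^*,\cdot\,]$, we
may assume that $\kappa(u,\cdot)=0$. For arbitrary $x,y\in u^\perp$ define
\[
b(x,y)=\kappa\bigl(x+u,\;y-\langle y,x\rangle u\bigr).
\]
The two arguments on the right are orthogonal, and $b$ is conjugate-linear in $y$. If $x\perp y$, then
$b(x,y)=\kappa(x,y)$, since $\kappa(\cdot,y)$ is linear on $y^\perp$. If $x\neq0$ and
$\Pi=\linspan\{u,x\}$, then $u$ is an eigenvector of $L^\Pi$. Adding a scalar to $L^\Pi$ we may assume
that $L^\Pi u=0$, and then $b(tx,x)=t\langle L^\Pi x,x\rangle$ for all $t\in\mathbb{C}$. These two
formulas show that $b(tx,y)=tb(x,y)$ for all $x,y\in u^\perp$. When $\langle x,y\rangle=-1$ we have
\[
b(x,y)=\kappa(x+u,y+u)=\overline{b(y,x)}.
\]
By homogeneity, $b(x,y)=\overline{b(y,x)}$ for all non-orthogonal pairs, and for orthogonal pairs this
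is already known. Hence $b$ is a bounded hermitian form, and $b(x,y)=\langle Lx,y\rangle$ for some
$L\in S(H)$ with $Lu=0$.

Every vector orthogonal to $x+u$ has the form $y-\langle y,x\rangle u$ with $y\perp u$. Therefore
$\kappa(z,z')=\langle Lz,z'\rangle$ for all orthogonal pairs with $z\not\perp u$. For $z\perp u$ the
same identity follows from $\kappa(z,u)=0$ and from $b=\kappa$ on orthogonal pairs. Now (\ref{diag})
and (\ref{offdiag}) say that $V(X)$ and $i[L,X]$ have the same matrix in an eigenbasis of $X$.
\end{proof}

By a \emph{flow} of a set $\cS\subset S(H)$ we mean a one-parameter group $(g_t)_{t\in\R}$ of
surjective isometries of $\cS$ such that, on each bounded subset of $\cS$, we have
$\|g_tX-X\|\le M|t|$ for some constant $M$. This notion refers only to the metric of $\cS$.

\begin{lemma}\label{flow}
Let $A$ be adapted, let $\cS\subset S(H)$ contain a cell $\cQ$ of $A$, and let $(g_t)$ be a flow of
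$\cS$. There is an affine field $V_0$ such that
\[
\lim_{t\to0}\frac{g_tX-X}{t}=V_0(X)
\]
in norm, for all $X\in\cS$ whose distance to $\cQ$ is less than $\delta$.
\end{lemma}

\begin{proof}
We may assume that $\cQ=\cO(A)$. Put $\Delta_tX=g_tX-X$, and let $\|\Delta_tX\|\le M|t|$ on the
$\delta$-neighbourhood of $\cQ$ in $\cS$. Let $X,X'\in\cS$ lie in the open ball of radius $\delta$
about $A$, and let $|t|\le\delta/M$. For $Y\in\cY$ we have $\|g_tX-g_tY\|=\|X-Y\|$, so Lemma
\ref{coord}(i) gives
\[
|\omega[X-Y](\Delta_tX-\Delta_tY)|\le4cM^2t^2 .
\]
We subtract the same estimate for $X'$ and use (ii) and (iii). This yields, with a constant $c_1$,
\begin{equation}\label{second}
\|\Delta_tX-\Delta_tX'\|\le c_1\bigl(t^2+|t|\,\|X-X'\|\bigr).
\end{equation}
Fix $X$ and put $f(t)=\Delta_tX/t$. We apply (\ref{second}) to the terms of the identities
\[
\Delta_tX=\sum_{j=0}^{n-1}\Delta_{t/n}(g_{jt/n}X),\qquad \Delta_{-t}X=-\Delta_t(g_{-t}X).
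\]
For small $t$ and all $n\geq 1$ we get $\|f(t)-f(t/n)\|\le c_2|t|$ and $\|f(t)-f(-t)\|\le c_2|t|$,
where $c_2$ does not depend on $n$ or $t$. Hence $\|f(s)-f(t)\|\le2c_2(|s|+|t|)$ when $s/t$ is
rational, and by continuity for all small non-zero $s,t$. So the limit $V(X)=\lim_{t\to0}f(t)$
exists. It is bounded by $M$, and by (\ref{second}) it is Lipschitz on the ball. The same holds
around every point of $\cQ$.

If $(X-Y)x=\pm\|X-Y\|x$ for a unit vector $x$, then the function $t\mapsto\pm\omega_x(g_tX-g_tY)$ has
a maximum at $t=0$. Thus $V$ is a flex of the $\delta$-neighbourhood of $\cQ$ in $\cS$. By
Proposition \ref{rigid} it agrees on $\cQ$ with an affine field $V_0$. The flex $V-V_0$ vanishes on
$\cY$, so $\omega[X-Y](V(X)-V_0(X))=0$ for $\|X-A\|<\delta$ and $Y\in\cY$. By (iii), $V(X)=V_0(X)$.
Again, the same argument applies around every point of $\cQ$.
\end{proof}

Let $G(\cS)$ be the group generated by the members of all flows of $\cS$. If $\cS$ is unitarily
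invariant, then $G(\cS)$ contains the restrictions of the elements of $\Gamma(H)$, because every
unitary has the form $e^{iL}$ with $L\in S(H)$.

\begin{corollary}\label{group}
Let $\cS\subset S(H)$ be unitarily invariant, let $A\in\cS$ be adapted, and let $\Sigma$ be the
closure in $\cS$ of the $G(\cS)$-orbit of $A$.
\begin{itemize}
\item[(i)] Every $g\in G(\cS)$ agrees on $\Sigma$ with a unique motion $\hat g$.
\item[(ii)] If an isometry $\psi\colon\cS\to S(K)$ agrees with a standard map on $\cO(A)$, then it
agrees with this map on $\Sigma$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\cC$ be the set of all $C\in S(H)$ for which there is a chain $0=C_0,C_1,\dots,C_n=C$ with
$\|C_j-C_{j-1}\|<\delta$ and $\cO(A)+C_j\subset\cS$ for all $j$. Let $(g_t)$ be a flow. By Lemma
\ref{unique}, the affine fields which Lemma \ref{flow} attaches to neighbouring cells of a chain are
equal. So one field $V_0$ serves for all cells $\cO(A)+C$ with $C\in\cC$. Let $(\alpha_t)$ be the
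group of motions generated by $V_0$, and note that $\alpha_t(\cO(A)+C)=\cO(A)+\alpha_t(C)$.

Fix $C\in\cC$, and consider the set of those $t$ for which $g_t=\alpha_t$ on $\cO(A)+C$ and
$\alpha_t(C)\in\cC$. It contains $0$, and it is closed by continuity. It is also open. Indeed, for
$X$ in the cell $\cO(A)+\alpha_t(C)$, the curves $s\mapsto g_sX$ stay within distance less than
$\delta$ of this cell for a common time interval, and there they solve the linear equation
$\dot X=V_0(X)$. So the set is all of $\R$.

It follows that $\cO(A)+\cC$ is invariant under $G(\cS)$, and that each element of $G(\cS)$ acts on
it as a motion. The closure of this set contains $\Sigma$. This proves (i), with uniqueness coming
from Lemma \ref{unique}. For (ii), apply Corollary \ref{determine} along the chains.
\end{proof}

We close the section with two facts which separate the quadratic operators from the others.

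\begin{lemma}\label{triple}
Let $Z_-,Z,Z_+\in S(K)$ be quadratic, with $r(Z_\pm)\le r(Z)$ and
\[
\|Z_+-Z_-\|=\|Z_+-Z\|+\|Z-Z_-\|<r(Z).
\]
Then $Z_+-Z$ or $Z_--Z$ is a scalar operator.
\end{lemma}

\begin{proof}
Write $t_\pm=\|Z_\pm-Z\|$, $m_\pm=m(Z_\pm)$, $r_\pm=r(Z_\pm)$, $m=m(Z)$ and $r=r(Z)$. Interchanging
$Z_+$ and $Z_-$ if necessary, we find unit vectors $y_n$ with $\omega_{y_n}(Z_+-Z_-)\to t_++t_-$. Then
$(Z_\pm-Z)y_n\mp t_\pm y_n\to0$. The numbers $\tau_\pm=t_\pm\mp(m_\pm-m)$ are non-negative, and
\[
(Z_\pm-m_\pm I)y_n=(Z-mI)y_n\pm\tau_\pm y_n+o(1).
\]
Taking norms, we get $r_\pm^2=r^2\pm2\beta\tau_\pm+\tau_\pm^2$, where $\beta$ is a limit point of
$\omega_{y_n}(Z-mI)$. Choose the sign for which $\pm\beta\ge0$. For this sign, $\tau_\pm=0$ and
$r_\pm=r$. Hence $Z_\pm-Z=\pm t_\pm I+2r(Q-P)$ for some projections $P$ and $Q$. This operator has
norm $t_\pm$, so $Q-P$ is semidefinite and $\|Q-P\|\le t_\pm/r<1$. Therefore $P=Q$.
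\end{proof}

\begin{corollary}\label{notquad}
If $A$ is adapted, then the range of every isometry $\psi\colon\cO(A)\to S(K)$ contains a
non-quadratic operator.
\end{corollary}

\begin{proof}
Assume the contrary. Let $F$ be spanned by three eigenvectors of $A$ with distinct eigenvalues, and
let $\cM$ be the compact manifold of conjugates of $A$ by unitaries which are the identity on
$F^\perp$. Since $\cM$ does not embed in a line, the maximum of $r\circ\psi$ on $\cM$ is positive. We
may assume that it is attained at $A$. In an orthonormal eigenbasis $e_1,e_2,e_3$ of $A|_F$, the
tangent space of $\cM$ at $A$ consists of the hermitian $3\times3$ matrices with zero diagonal.

Let $x=(e_1+e_2+e_3)/\sqrt3$. The map $Y\mapsto v_Y(x)$ from $\cM$ to $F\ominus\mathbb{C}x$ is a
submersion at $A$. Indeed, if $w\in F\ominus\mathbb{C}x$ satisfies $\re\langle Dx,w\rangle=0$ for all
tangent vectors $D$, then the coordinates of $w$ satisfy $w_j+\overline{w_k}=0$ for $j\ne k$. So they
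are all equal, and $w=0$.

The tangent vector $E$ with all off-diagonal entries $\frac12$ has the eigenvalues
$1,-\frac12,-\frac12$ and is peaked at $x$. Since $v_E(x)=0$, there is a smooth curve $Y_t$ in $\cM$
with $Y_0=A$ and $\dot Y_0=E$ along which $v_{Y_t}(x)$ is constant. We parametrize it so that
$\omega_x(Y_t-A)=t$. For small $s\neq t$, the operator $(Y_t-Y_s)/(t-s)$ is close to $E$ and fixes $x$.
Hence it is peaked at $x$, and $\|Y_t-Y_s\|=|t-s|$. By Lemma \ref{triple}, for small $t>0$ one of the
two operators $\psi(Y_{\pm t})$ belongs to the two-element set $\{\psi(A)\pm tI\}$.

The same holds for the curves $WY_tW^*$ with $W$ a diagonal unitary on $F$. Choose three such
unitaries for which the six vectors $\pm WEW^*$ are distinct. For small $t$ the six points
$WY_{\pm t}W^*$ are distinct, and $\psi$ maps three of them into a two-element set. This contradicts
the injectivity of $\psi$.
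\end{proof}

%-------------------------------------------------------------------------------------------------------

\section{Proofs of the main results}

Let $\phi\colon\cS\to\cT$ be as in Theorem \ref{main}. It extends to a surjective isometry between
the closures, which are again unitarily invariant. So we assume that $\cS$ and $\cT$ are closed.
Since flows are defined in metric terms, we have
\[
\phi\, G(\cS)\,\phi^{-1}=G(\cT).
\]
The closures of the $G(\cS)$-orbits form a partition of $\cS$ into closed, connected, unitarily
invariant sets, which we call \emph{leaves}. The map $\phi$ sends the leaves of $\cS$ onto the leaves
of $\cT$.

\begin{proposition}\label{leaf}
If a leaf $\Sigma$ of $\cS$ contains a non-quadratic operator, then $\phi$ agrees on $\Sigma$ with a
standard map. If $\cS$ is bounded, then the translation part of this map is scalar.
\end{proposition}

\begin{proof}
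The leaf $\Sigma$ contains an adapted operator $A$. By Corollary \ref{notquad}, the leaf
$\phi(\Sigma)$ contains a non-quadratic operator, and hence an adapted one. So Corollary \ref{group}
applies to both leaves. It gives groups of motions $\hat G\supset\Gamma(H)$ and
$\hat G'\supset\Gamma(K)$, which leave $\Sigma$ and $\phi(\Sigma)$ invariant, and an isomorphism
$\Theta\colon\hat G\to\hat G'$ such that
\[
\phi(\alpha X)=\Theta(\alpha)\phi(X)\qquad(\alpha\in\hat G,\ X\in\Sigma).
\]
By Lemma \ref{normal}, the translations in $\hat G$ form its largest abelian normal subgroup, and the
same is true of $\hat G'$. Thus $\Theta$ maps the translations onto the translations. It follows that
the map $\theta$, which assigns to $\gamma\in\Gamma(H)$ the linear part of $\Theta(\gamma)$, is an
isomorphism of $\Gamma(H)$ onto $\Gamma(K)$.

\emph{Step 1: $\Theta(\Gamma(H))$ has a fixed point.} For a finite-dimensional subspace $F\subset H$,
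let $\mathcal{U}_F$ be the compact group of unitaries which are the identity on $F^\perp$, and put
\[
C_F=\int_{\mathcal{U}_F}\phi(UAU^*)\,dU ,
\]
where $dU$ is the Haar probability measure. This operator is fixed by $\Theta(\Ad U)$ for
$U\in\mathcal{U}_F$. The net $(C_F)$ is bounded, and motions are weak$^*$ continuous. Hence a weak$^*$
cluster point $C$ of the net is fixed by $\Theta(N)$, where $N$ is the normal subgroup
$\bigcup_F\Ad\,\mathcal{U}_F$ of $\Gamma(H)$. By Lemma \ref{normal}, applied to $\theta(N)$, the fixed
points of $\Theta(N)$ form the line $C+\R I$. Since $N$ is normal, for each $\gamma\in\Gamma(H)$ we
have $\Theta(\gamma)C=C+aI$ with some $a\in\R$. Then $C+naI=\Theta(\gamma)^nC$ stays at a constant
distance from the bounded sequence $\phi(\gamma^nA)$, so $a=0$.

Consequently, the isometry $\psi(X)=\phi(X)-C$ satisfies
\begin{equation}\label{equivariant}
\psi(\gamma X)=\theta(\gamma)\psi(X)\qquad(\gamma\in\Gamma(H),\ X\in\Sigma).
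\end{equation}
Moreover, $\hat G'$ contains $\Theta(\gamma)\theta(\gamma)^{-1}$, which is the translation by
$C-\theta(\gamma)C$. If $\cS$ is bounded, then so is $\phi(\Sigma)$, and all these translations are
trivial. In this case $C$ is scalar.

\emph{Step 2: $\theta$ preserves the maps $\rho_x$.} The maps $\rho_x$ form a conjugacy class $\cR$ of
involutions in $\Gamma(H)$, in bijection with the lines of $H$. If the lines through $x$ and $y$ make
the angle $\vartheta\in(0,\pi/2]$, then $\rho_x\rho_y$ is implemented by a unitary which has the
eigenvalues $e^{\pm2i\vartheta}$ on their span and is the identity on the non-zero orthogonal
complement. So $\rho_x\rho_y$ has order two exactly when $x\perp y$, and it has order three exactly
when $\vartheta=\pi/3$. In particular, all products of order three of two elements of $\cR$ are
conjugate.

The class $\theta(\cR)$ has the same property. It is the class of $\Ad s$ for some non-scalar
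self-adjoint unitary $s$ on $K$. Suppose that both eigenspaces of $s$ have dimension at least two.
Then $s$ has two orthogonal invariant planes, on each of which it has the eigenvalues $\pm1$.
Conjugating $s$ by the rotation through $\pi/3$ in one or in both of these planes, we get $s'$ and
$s''$ such that $\Ad(ss')$ and $\Ad(ss'')$ have order three. The unitary $ss'$ has two simple
eigenvalues, while $ss''$ has at most one. So these two products are not conjugate, a contradiction.

Thus one eigenspace of $s$ is a line, and $\theta$ induces a bijection between the lines of $H$ and
those of $K$ which preserves orthogonality in both directions. Uhlhorn's theorem \cite{Uhl} states
that in dimension at least three such a bijection is induced by a unitary or antiunitary operator
$U\colon H\to K$. So $\theta(\rho_x)=\rho_{Ux}$ for every unit vector $x$.

\emph{Step 3: the form of $\psi$.} Put $\chi(X)=U^*\psi(X)U$. By (\ref{equivariant}),
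$\chi(\rho_xX)=\rho_x\chi(X)$. Since $\chi$ is an isometry and $\|\rho_xT-T\|=2\|v_T(x)\|$ for all
$T\in S(H)$, we obtain
\[
\|v_{\chi(X)}(x)\|=\|v_X(x)\|\qquad(X\in\cO(A),\ \|x\|=1).
\]
In other words, $X$ and $\chi(X)$ have the same variance in every pure state (compare \cite{MB}). In
particular they have the same eigenvectors, so $\chi(X)=h(X)$ for a real function $h$ on the set of
eigenvalues of $X$. Taking $x=(e+e')/\sqrt2$, where $e,e'$ are unit eigenvectors for
$\lambda\neq\mu$, we get $|h(\lambda)-h(\mu)|=|\lambda-\mu|$. Hence $\chi(X)=\varepsilon X+cI$, where
$\varepsilon=\pm1$ and $c\in\R$ may depend on $X$.

The conditions that $\chi(X)-X$ is scalar and that $\chi(X)+X$ is scalar define disjoint closed
subsets of the connected set $\cO(A)$. So $\varepsilon$ is constant. By (\ref{equivariant}) all the
operators $\chi(X)$ have the same spectrum, so $c$ is constant too. We have shown that
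$\phi(X)=\varepsilon UXU^*+cI+C$ on $\cO(A)$. By Corollary \ref{group}(ii), this formula holds on
$\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
Suppose first that one of the two operators, say $A$, is not quadratic. Extend $\phi$ to the closures
of the orbits. By Corollary \ref{notquad}, $B$ is not quadratic either, so both spaces have dimension
at least three. The closure of $\cO(A)$ is a single bounded leaf, and Proposition \ref{leaf} gives
the required form.

If both operators are quadratic, then $r(A)=r(B)$, because the orbits have the diameters $2r(A)$ and
$2r(B)$. After translation and scaling we may assume that $A$ and $B$ are projections. In this case
\cite[Theorem 2.1]{Mori}, which contains the complex cases of the surjective results in
\cite{GS,GS2}, shows that there is a unitary or antiunitary $U$ such that $\phi(P)=UPU^*$ for all
$P$, or $\phi(P)=U(I-P)U^*$ for all $P$.

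For the last assertion, note that a self-adjoint operator commutes with some conjugation, by the
spectral theorem. So antiunitary equivalence implies unitary equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in\cS$ be non-scalar, and let $\Sigma$ be its leaf. The uniqueness in (a) is Lemma
\ref{unique}. If $\Sigma$ contains a non-quadratic operator, then (a) and (c) follow from Proposition
\ref{leaf}. If $A$ itself is not quadratic, choose an adapted operator in the closure of $\cO(A)$. By
Corollary \ref{determine}, $\phi=\phi_A$ on the $\delta$-neighbourhood of $\cO(A)$ in $\cS$. This
proves (b). It also shows that $A\mapsto\phi_A$ is locally constant on the set of non-quadratic
elements, which gives the last assertion of the theorem.

It remains to prove (a) and (c) when $\Sigma$ consists of quadratic operators. By Corollary
\ref{notquad}, applied to $\phi^{-1}$, the same is then true of $\phi(\Sigma)$. We will show that
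$\phi$ maps $\cO(A)$ onto a unitary orbit, so that Theorem \ref{orbits} applies.

First we prove that $r$ is constant on $\Sigma$. Let $(g_t)$ be a flow, and let $X_1\in\Sigma$ be
non-scalar, with $r_0=r(X_1)$. Take three orthonormal eigenvectors of $X_1$, not all for the same
eigenvalue, and permute them cyclically to obtain $X_2,X_3\in\cO(X_1)$. For $j\ne k$ we have
$\|X_j-X_k\|=2r_0$, and there is a unit vector $e$ which is a top eigenvector of $X_j$ and a bottom
eigenvector of $X_k$. Put $m_j=m(g_tX_j)$ and $r_j=r(g_tX_j)$. The operator $T=(m_j+r_j)I-g_tX_j$
satisfies $T^2=2r_jT$ and $\|Te\|=O(|t|)$. Therefore $\omega_e(g_tX_j)=m_j+r_j+O(t^2)$ as $t\to0$, and
in the same way $\omega_e(g_tX_k)=m_k-r_k+O(t^2)$. Using both orders of $j$ and $k$, together with
the triangle inequality, we get
\[
2r_0=\|g_tX_j-g_tX_k\|=r_j+r_k+|m_j-m_k|+O(t^2).
\]
Add these relations for the pairs $\{1,2\}$ and $\{1,3\}$, and subtract the one for $\{2,3\}$. Since
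$|m_2-m_3|\le|m_1-m_2|+|m_1-m_3|$, we obtain
\[
r(g_tX_1)\le r(X_1)+O(t^2).
\]
Hence, for any $X\in\Sigma$, the Lipschitz function $t\mapsto r(g_tX)$ has derivative zero wherever it
is positive and differentiable. So it is constant, and $r$ is constant on $\Sigma$.

The connected components of the set of projections are the unitary orbits, and $\Sigma$ is connected.
It follows that $\Sigma=\cO(A)+JI$ for an interval $J\subset\R$, possibly a single point. The leaf
$\phi(\Sigma)$ does not embed in a line, so it contains a non-scalar operator. By the same argument,
$\phi(\Sigma)=\cO(B)+J'I$, where $B=\phi(A)$ is non-scalar and $J'$ is an interval.

Let $t\mapsto Z_t$ be an isometric embedding of an interval in one of these two leaves. By Lemma
\ref{triple}, the continuous function $Z_t-m(Z_t)I$ takes at most two values on every short
subinterval, so it is constant. Hence $\phi$ and $\phi^{-1}$ map segments parallel to $I$ to segments
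parallel to $I$.

Now let $X,Y\in\cO(A)$ be close to each other, and write $\phi(X)=X'$ and $\phi(Y)=Y'+aI$ with
$Y'\in\cO(X')$. Then $|a|\le\|X-Y\|$, so $X'$ and $Y'$ are close as well. By the previous paragraph,
$Y'=\phi(Y+a'I)$ for some $a'\in\R$. The difference of two projections at distance less than one has
a spectrum which is symmetric about zero. Therefore
\[
\|X-Y\|=\|X'-Y'\|+|a|,\qquad\|X'-Y'\|=\|X-Y\|+|a'|,
\]
and $a=0$. Thus $m\circ\phi$ is locally constant on $\cO(A)$, which means that
$\phi(\cO(A))\subset\cO(B)$. By symmetry the two sets are equal, and Theorem \ref{orbits} gives (a)
and (c).
\end{proof}

%-------------------------------------------------------------------------------------------------------

\end{document}
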